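# A spin-wave analysis of the Villain model: second order expansion and decay of the energy correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy correlations of lattice models with a continuous abelian symmetry, by expanding local observables to second order in the long-wavelength part of the field. For the Villain spin model in dimension $d\ge3$ and the Villain $U(1)$ gauge theory in dimension $d\ge4$, we prove that at every sufficiently low temperature the truncated energy–energy correlation is asymptotic to a positive constant times $|x|^{-2d}$. For the XY model we obtain a lower bound of the same order in the whole ordered phase. We apply the results to Wilson loops, whose connected correlation in dimension four obeys a $|x|^{-8}$ law.

## 1. Introduction

A lattice system is called massless when some of its correlations decay like a power of the distance. This happens when a continuous symmetry is broken, and in the Coulomb phase of a gauge theory. Spin-wave theory then predicts that the system is described at large distances by a Gaussian field, so that the exponent attached to any local observable can be read from the first non-vanishing term of its Taylor expansion.

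The standard example is the XY model, in which angles $\theta_y$, $y\in\mathbb Z^d$, have the weight $\exp(\beta\sum_e\cos \mathrm d\theta(e))$. Here $\mathrm d\theta(e)$ is the difference of the angles along the edge $e$. The Villain model replaces each factor by a periodized Gaussian, and it also has a gauge version. To treat both versions together, fix $k\ge0$ and $d\ge k+3$. Put an angle on each $k$-cell of a box $\Lambda$, set $\theta=0$ on the other $k$-cells, and use the weight
$$\prod_{c}\ \sum_{n\in\mathbb Z}\exp\Big(-\frac\beta2\big(\mathrm d\theta(c)+2\pi n\big)^2\Big),\tag{1}$$
where $c$ runs over the $(k+1)$-cells with a face in $\Lambda$. We write $\langle\cdot\rangle$ for the limit as $\Lambda\uparrow\mathbb Z^d$, and $\langle F;G\rangle=\langle FG\rangle-\langle F\rangle\langle G\rangle$. The case $k=0$ is the spin model and $k=1$ is the $U(1)$ gauge theory.

Our aim is to determine the decay of $\langle\mathcal E_0;\mathcal E_x\rangle$, where
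$$\mathcal E_x=\sum_{c\text{ based at }x}\cos \mathrm d\theta(c)$$
is the energy density. In spin-wave theory the covariance of $\mathrm d\theta$ is of order $\beta^{-1}|x|^{-d}$. The cosine is even, so one expects the square of this quantity, $\beta^{-2}|x|^{-2d}$. The difficulty is that vortices are present at every positive temperature and contribute at the same order. They have to be controlled with an error that is small compared with the *square* of the two-point function.

Long-range order for $k=0$ is due to Fröhlich, Simon and Spencer [13]. The Coulomb phase for $k=1$ was established by Guth [16] and by Fröhlich and Spencer [14], who also proved that the field-strength correlation is not summable. Dario and Wu [5] found the asymptotics of the transverse spin correlation of the low-temperature Villain model. These results concern observables which are linear in the spin wave to leading order. For dipole gases, renormalization group methods give the infrared behavior [15] and bounds for composite observables [3]. To our knowledge, the law $|x|^{-2d}$ has not been proved for the Villain or XY models.

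As in [14], [1] and [5], we first rewrite the vortex gas as a small perturbation of a Gaussian field. We then condition on the part of this field with wavelengths larger than $L=|x|^{3/4}$ and expand the conditional expectation of the energy. The covariance becomes a second order term $T_2$ plus a negligible remainder, as in the reduction principle for functionals of long-memory Gaussian sequences [6], [21]. The bounds on the expansion come from a contraction in weighted $\ell^p$ spaces, in the spirit of Conlon and Spencer [4]. They lose a small power of $L$. Polchinski's equation ([18], see also [2]) removes this loss from $T_2$.

Our main results, Theorems 2 and 3, give for all $\beta\ge\beta_0(d)$
$$\langle\mathcal E_0;\mathcal E_x\rangle=\frac{A(\beta)}{|x|^{2d}}+O\big(|x|^{-2d-1/5}\big),\qquad A(\beta)>0,$$
together with the analogous expansion for arbitrary Wilson observables. For the XY model we prove in Theorem 1 a lower bound with the same powers of $|x|$ and $\beta$, at every temperature with non-zero magnetization. We do not prove the matching upper bound for the cosine interaction, nor for the Villain model near the transition. These two questions remain open.

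Section 2 collects the tools. Section 3 treats the XY model and Section 4 the Villain model. In Section 5 we compute the amplitudes for the energy density and for Wilson loops.

## 2. Preliminaries

### 2.1 Basic tools on lattice forms

A $j$-cell is a pair $c=(y,I)$ with $y\in\mathbb Z^d$ and $I\subset\{1,\dots,d\}$, $|I|=j$. Distances between cells are distances between base points. A $j$-form is a function on $j$-cells. We call $(k+1)$-forms *fields* and view them as maps from $\mathbb Z^d$ to $\mathbb V=\bigwedge^{k+1}\mathbb R^d$. The $\ell^2$ product is $(\cdot,\cdot)$. By *lattice symmetries* we mean signed permutations of the coordinates.

The operator $\Delta=\mathrm d\mathrm d^*+\mathrm d^*\mathrm d$ acts on each component as the lattice Laplacian. Its symbol $\lambda(\xi)$ lies in $[0,4d]$. On fields, $P=\mathrm d\mathrm d^*\Delta^{-1}$ and $P^\perp=\mathrm d^*\mathrm d\Delta^{-1}$ are complementary orthogonal projections. We use the following classical facts.

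**(a)** [14, Lemma 1] If $1\le j\le d-1$ and $q$ is a closed, finitely supported, integer $j$-form, then $q=\mathrm dn$ for an integer form $n$ supported in the smallest box containing the cells of $q$, with $\|n\|_\infty\le C\|q\|_1$.

**(b)** For $s\ge1$ and $j\le2$, the differences of order $j$ of the kernel of $e^{-s\Delta}$ are bounded by $Cs^{-(d+j)/2}e^{-|y|/\sqrt s}$. This follows by shifting the Fourier contour by $s^{-1/2}$.

**(c)** $P^\perp$ is bounded on $\ell^r$ for $1<r<\infty$, by the multiplier theorem [20]. By the expansion of the Green function [22], its kernel is $-\mathcal K(y)+O(|y|^{-d-1})$ as $y\to\infty$, where
$$\mathcal K(y)=\frac{(k+1)\,\mathrm{Id}-d\,\Pi_y}{s_d\,|y|^{d}} .\tag{2}$$
Here $s_d$ is the area of the unit sphere of $\mathbb R^d$, and $\Pi_y$ is the orthogonal projection of $\mathbb V$ onto $y\wedge\bigwedge^k\mathbb R^d$.

**(d)** [19, Corollary 2.2] Under a centered discrete Gaussian measure on a lattice, $\cos(a,\omega)$ and $\cos(b,\omega)$ are non-negatively correlated for all $a,b$. By approximation with finer lattices, this extends to closed subgroups of a Euclidean space.

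## 3. The case of the XY model

Add a term $h\sum_y\cos\theta_y$, $h>0$, to the exponent of the XY weight on a torus of even side. In this section $\langle\cdot\rangle$ is any limit obtained by letting first the volume tend to infinity and then $h\downarrow0$. We put $m=\langle\cos\theta_0\rangle$.

### 3.1 A correlation inequality

The next lemma is of the type found by Dunlop and Newman [7]. The proof combines the duplicated variables of Ginibre [10] with the Cauchy–Schwarz argument of [19].

**Lemma 1.** *If $a,b$ are integer combinations of finitely many angles, then $\langle\cos a;\cos b\rangle\ge\frac12\langle\sin a\sin b\rangle^2$.*

**Proof:** Work on the torus, and let $Z$ be the partition function and $f(a)=\langle\cos a\rangle$. Write two independent copies of $\theta$ as $u+v$ and $u-v$. Their joint weight is
$$\exp\Big(2\beta\sum_e\cos \mathrm du(e)\cos \mathrm dv(e)+2h\sum_y\cos u_y\cos v_y\Big).$$
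This is a positive definite kernel in $(u,v)$, and we denote by $\mathcal B$ the corresponding bilinear form. Since it is even in $u$,
$$Z^2f(a)f(b)=\mathcal B\big(\cos(a+b),\cos(a-b)\big).$$
Taking $b=0$ gives $Z^2f(a)=\mathcal B(\cos a,\cos a)\ge0$. By Cauchy–Schwarz,
$$f(a)^2f(b)^2\le f(a+b)f(a-b)=\langle\cos a\cos b\rangle^2-\langle\sin a\sin b\rangle^2 .$$
We conclude because $0\le\langle\cos a\cos b\rangle+f(a)f(b)\le2$. ∎

### 3.2 A lower bound satisfied by the energy correlation

**Theorem 1.** *Let $d\ge3$, and let $e_n$ be the edge from $(n,0,\dots,0)$ to $(n+1,0,\dots,0)$. There is $c_d>0$ such that, for all $\beta>0$ and $n\ge1$,*
$$\langle\cos \mathrm d\theta(e_0);\cos \mathrm d\theta(e_n)\rangle\ge c_d\,m^4\beta^{-2}n^{-2d}.$$

**Proof:** Let $O$ be the average of $\sin\theta_y$ over $[-n/2,n/2]^d$. Let $J$ be the sum of $\sin \mathrm d\theta(e)$ over the $(2n+1)^{d-1}$ edges which leave $[-n,n]^d$ in the positive first direction. Rotate all the spins of $[-n,n]^d$ by a small angle. Invariance of Haar measure and the symmetry between the $2d$ faces give, as $h\downarrow0$,
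$$m=2d\beta\,|\langle OJ\rangle| .$$

The infrared bound [13] gives $\langle O^2\rangle\le C\beta^{-1}n^{2-d}$. The zero mode does not contribute, because $h\langle(\sum_y\sin\theta_y)^2\rangle=\langle\sum_y\cos\theta_y\rangle$ on the torus.

Let $\Theta$ be the reflection in the plane $y_1=(n+1)/2$. It separates $O$ from $J$ and maps $e_n$ to the reverse of $e_0$. By reflection positivity [12] and translation invariance,
$$\langle OJ\rangle^2\le\langle O\,\Theta O\rangle\langle J\,\Theta J\rangle\le\langle O^2\rangle\,(2n+1)^{2d-2}\,\big|\langle\sin \mathrm d\theta(e_0)\sin \mathrm d\theta(e_n)\rangle\big| .$$
The last factor is therefore at least $c\,m^2\beta^{-1}n^{-d}$, and Lemma 1 applies. ∎

## 4. The Villain case

For a finitely supported integer field $a$, put
$$W_a=\cos(a,\mathrm d\theta),\qquad \bar a=\sum_ya(y)\in\mathbb V .$$
We fix two such fields $a$ and $b$, and denote by $b_x$ the translate of $b$ by $x$. Constants $C$ may depend on $d,a,b$, but not on $\beta\ge\beta_0$, the volume, the scale or $x$.

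### 4.1 A presentation using a perturbed Gaussian field

Let $\Gamma$ be a closed subgroup of a finite-dimensional space of fields. Denote by $f_\Gamma(a)$ the mean of $\cos(a,\omega)$ under the probability measure proportional to $e^{-\beta\|\omega\|_2^2/2}$ times Haar measure on $\Gamma$. Under (1), the field $\omega=\mathrm d\theta+2\pi n$ has such a law, on a group $\Gamma_\Lambda$ which increases with $\Lambda$.

**Lemma 2.** *If $\Gamma\subset\Gamma'$, then $f_{\Gamma'}\le f_\Gamma$.*

**Proof:** The function $g_s(\omega)=\int_\Gamma e^{-\|\omega-\gamma\|_2^2/s}d\gamma$ is a positive mixture of cosines. By (d), weighting the measure on $\Gamma'$ by $g_s$ increases the mean of $\cos(a,\omega)$. As $s\downarrow0$, the weighted measure converges to the one on $\Gamma$. ∎

Hence $f(a)=\langle W_a\rangle=\lim_\Lambda f_{\Gamma_\Lambda}(a)$ exists and is translation invariant. Set
$$\kappa=\frac1{8d},\qquad\Sigma=P^\perp(1-\kappa\Delta),\qquad M=1+\kappa\,\mathrm d^*\mathrm d(1-\kappa\Delta)^{-1},\qquad\alpha=\beta^{-1/2}(1-\kappa\Delta)^{-1}a .$$
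By the Neumann series, $M$ has an exponentially decaying kernel and $\sum_ce^{|c|/2}|\alpha(c)|\le C\beta^{-1/2}$.

**Proposition 1.** *There are $\beta_0,c_0>0$, depending only on $d$, with the following property. For $\beta\ge\beta_0$ there is a countable family of reals $z_X$ and finitely supported fields $m_X$, invariant under translations and lattice symmetries, such that*
$$\sup_c\sum_{X:\,m_X(c)\ne0}|z_X|\,(1+\|m_X\|_1)^6\,e^{\operatorname{diam}\operatorname{supp}m_X}\le\varepsilon:=e^{-c_0\beta},\tag{3}$$
*and*
$$f(a)=e^{-(a,Ma)/2\beta}\lim_{\Lambda\uparrow\mathbb Z^d}\mu_\Lambda\big(\cosh(\alpha,\eta)\big).\tag{4}$$
*Here $\mu_\Lambda$ is the probability measure proportional to $e^{-V(\eta)}\mathcal N(0,\Sigma)(d\eta)$, and $V=V_\Lambda=\sum_{X\subset\Lambda}z_X\cos(m_X,\eta)$. The subfamilies $\{X\subset\Lambda\}$ exhaust the family, and each $V_\Lambda$ depends on finitely many coordinates.*

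**Proof:** We first confine the vortices to $\Lambda$. By (a), there is a group $N_\Lambda$ of finitely supported integer fields which $\mathrm d$ maps bijectively onto the closed integer $(k+2)$-forms supported in $\Lambda$. For a box $\Lambda''$, let $\Gamma_{\Lambda,\Lambda''}$ be the sum of $2\pi N_\Lambda$ and the differentials of real $k$-forms supported in $\Lambda''$. Given $\Lambda'$, (a) shows that
$$\Gamma_{\Lambda'}\subset\Gamma_{\Lambda,\Lambda''}\subset\Gamma_{\Lambda''}$$
when $\Lambda$, and then $\Lambda''$, are large enough.

Integrate out the continuous part of $\Gamma_{\Lambda,\Lambda''}$ and let $\Lambda''\uparrow\mathbb Z^d$. The projection onto this part increases to $P$, so dominated convergence applies. Lemma 2 then gives
$$f(a)=e^{-(a,Pa)/2\beta}\lim_\Lambda\frac{\mathcal Z_\Lambda(a)}{\mathcal Z_\Lambda(0)},\qquad\mathcal Z_\Lambda(a)=\sum_{n\in N_\Lambda}e^{-2\pi^2\beta(n,P^\perp n)+2\pi i(n,P^\perp a)} .$$

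Next, $(n,P^\perp n)=\kappa\|\mathrm dn\|_2^2+(n,\Sigma n)$ and $P^\perp a=\sqrt\beta\,\Sigma\alpha$. So, for $\eta\sim\mathcal N(0,\Sigma)$,
$$\mathcal Z_\Lambda(a)=\mathbb E\,Z_\Lambda(\eta+\Sigma\alpha),\qquad Z_\Lambda(\eta)=\sum_{n\in N_\Lambda}e^{-2\pi^2\beta\kappa\|\mathrm dn\|_2^2+2\pi i\sqrt\beta\,(n,\eta)} .$$
Both $\eta$ and $\Sigma\alpha$ are annihilated by $\mathrm d^*$. Thus each term depends only on $q=\mathrm dn$.

Split $q$ into connected components, two cells being linked when they are faces of a common $(k+3)$-cell. Each component is closed. For each connected $q$, choose a potential $n_q$ as in (a), oddly in $q$ and covariantly under translations. Then $Z_\Lambda$ is the partition function of a hard-core polymer gas whose activities have modulus at most $e^{-2\pi^2\beta\kappa\|q\|_1}$. At most $C^r$ polymers with $\|q\|_1=r$ contain a given cell.

For large $\beta$, the theorem of Kotecký and Preiss [17] expands $\log Z_\Lambda$ as a sum over clusters $X=(q_j)$ in $\Lambda$. The term of $X$ is a real coefficient, independent of $\Lambda$, times $e^{i(m_X,\eta)}$, where $m_X=2\pi\sqrt\beta\sum_jn_{q_j}$. Put $|X|=\sum_j\|q_j\|_1$. The absolute values of the coefficients, multiplied by $e^{c\beta|X|}$, have a uniformly bounded sum over the clusters containing a given cell.

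The field $m_X$ is supported within distance $C|X|$ of the cluster, and $\|m_X\|_1\le C\sqrt\beta|X|^{d+1}$. This gives (3). Pairing $X$ with $-X$ produces the cosines. Averaging over the images of the choice $(n_q)$ under lattice symmetries makes the family invariant, and does not change $Z_\Lambda$ on the kernel of $\mathrm d^*$.

Finally, the Cameron–Martin formula gives
$$\mathcal Z_\Lambda(a)/\mathcal Z_\Lambda(0)=e^{-(\alpha,\Sigma\alpha)/2}\mu_\Lambda(e^{(\alpha,\eta)}).$$
Since $V$ is even and $P+P^\perp(1-\kappa\Delta)^{-1}=M$, this is (4). ∎

### 4.2 Conditional expectations at a given scale

For $1\le t\le\infty$, put $L=\sqrt t$ and
$$\Sigma_t=P^\perp(1-e^{-t\Delta}-\kappa\Delta),\qquad\dot\Sigma_t=\mathrm d^*\mathrm d\,e^{-t\Delta}.$$
Then $0\le\Sigma_t\le1$ and $\Sigma_\infty=\Sigma$. Let $\mu_{t,\varphi}$ be the probability measure proportional to $e^{-V}\mathcal N(\varphi,\Sigma_t)$, and define
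$$V_t(\varphi)=-\log\int e^{-V}d\mathcal N(\varphi,\Sigma_t),\qquad F=\cosh(\alpha,\eta),\qquad F_t(\varphi)=\mu_{t,\varphi}(F).$$
These functions are even, and $DV_t(\varphi)=\mu_{t,\varphi}(DV)$. We write
$$A_t=D^2V_t(0),\qquad Q_t=D^2F_t(0).$$

Fix $p=60d$ and $\delta=d/p=1/60$. For $\psi:\mathbb Z^d\to\mathbb R$, let $\|h\|_{r,\psi}=\|e^\psi h\|_r$. We abbreviate this norm to $\|h\|_{(y)}$ when $r=p$ and $\psi=-|\cdot-y|/(20L)$. Note that $\|h\|_{(y)}\le CL^\delta\|h\|_\infty$.

**Lemma 3.** *If $\beta_0(d)$ is large enough, the following hold uniformly in $\Lambda$, $t$ and $\varphi$, for $1\le j\le5$.*

1. *If $r\in\{2,p\}$ and $\psi$ is $(20L)^{-1}$-Lipschitz (constant if $t=\infty$), then*
$$\|D^{j+1}V_t(\varphi)[h_1,\dots,h_j]\|_{r,j\psi}\le C\varepsilon\prod_i\|h_i\|_{r,\psi}.$$
2. *$\log\mu_{t,0}(e^{(g,\eta)})\le(g,\Sigma_tg)$ for all $g\in\ell^2$.*
3. *For $t<\infty$, we have $\mu_{t,\varphi}(e^{\pm(\alpha,\eta)})\le Ce^{C\|\varphi\|_{(0)}}$ and*
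$$|D^jF_t(\varphi)[h_1,\dots,h_j]|\le Ce^{C\|\varphi\|_{(0)}}\prod_i\|h_i\|_{(0)}.$$
*For $j=4$ the prefactor can be taken to be $C\beta^{-2}$. Moreover*
$$|Q_t[h,h']-(\alpha,h)(\alpha,h')|\le C\beta^{-2}\|h\|_{(0)}\|h'\|_{(0)}.$$
4. *For $t<\infty$, the derivatives of order at most four of $F_t$ and of $DV_t$ converge as $\Lambda\uparrow\mathbb Z^d$. The limits are covariant under translations and lattice symmetries.*

**Proof:** By (c), $\Sigma_t$ is bounded on $\ell^r$ uniformly in $t$. Integrating (b) in time gives
$$|\Sigma_t(y)|\le C(1+|y|)^{-d}e^{-|y|/2L}.$$
Let $\psi'$ be $(4L)^{-1}$-Lipschitz. The kernel of $e^{\psi'}\Sigma_te^{-\psi'}-\Sigma_t$ is dominated by $(|y|/4L)e^{|y|/4L}|\Sigma_t(y)|$, whose sum is bounded uniformly in $t$. Hence $\Sigma_t$ has norm at most $K=K(d)$ for $\|\cdot\|_{r,\psi'}$.

By (3), Schur's test in the first argument, and $\ell^r\subset\ell^\infty$ in the others,
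$$\|D^{j+1}V(\eta)[h_1,\dots,h_j]\|_{r,\psi_1+\dots+\psi_j}\le\varepsilon\prod_i\|h_i\|_{r,\psi_i}\tag{5}$$
whenever the Lipschitz constants of the $\psi_i$ have sum at most one. We take $\beta_0$ so large that $K\varepsilon\le1/2$.

Let $(\zeta_s)_{s\in\mathbb R}$ be the stationary Ornstein–Uhlenbeck process with covariance $e^{-|s-s'|}\Sigma_t$. Consider the equation
$$u_s=-\int_{-\infty}^se^{-(s-s')}\,\Sigma_t\,DV(\varphi+\zeta_{s'}+u_{s'})\,ds' .\tag{6}$$
Its right side is a contraction on bounded paths, for each of the above norms. The solution is smooth in $\varphi$, since $V$ depends on finitely many coordinates and has bounded derivatives.

The process $\eta_s=\varphi+\zeta_s+u_s$ is a stationary solution of
$$d\eta=-(\eta-\varphi+\Sigma_tDV(\eta))\,ds+\sqrt2\,\Sigma_t^{1/2}dW .$$
Project it on finitely many linear functionals, including the coordinates on which $V$ depends. We obtain an elliptic Langevin diffusion on an affine space, whose unique invariant law is the corresponding marginal of $\mu_{t,\varphi}$. Therefore $\eta^\varphi:=\eta_0$ has law $\mu_{t,\varphi}$.

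Differentiate (6) $j$ times in $\varphi$. The term containing $D^ju$ on the right is absorbed, because $K\varepsilon\le1/2$. In every other term a derivative of $V$ acts on the $h_i$ or on lower derivatives of $u$, and the weights add up to $j\psi$. By induction and (5), pathwise,
$$\|D^ju_s[h_1,\dots,h_j]\|_{r,j\psi}\le C\varepsilon\prod_i\|h_i\|_{r,\psi}.\tag{7}$$
Item 1 follows from $DV_t(\varphi)=\mathbb E\,DV(\eta^\varphi)$, (5) and (7).

The left side of item 2 equals $\frac12(g,\Sigma_tg)-V_t(\Sigma_tg)+V_t(0)$. So item 2 follows from item 1 with $r=2$, as soon as $C\varepsilon\le1$.

For item 3, let $\psi=-|\cdot|/(20L)$. We have $|(\alpha,h)|\le C\beta^{-1/2}\|h\|_{p,j\psi}$. In particular
$$|(\alpha,\eta^\varphi-\eta^0)|\le C\|\varphi\|_{(0)},$$
and by item 2 the variable $(\alpha,\eta^0)$ is sub-Gaussian with variance at most $C/\beta$. Now differentiate $\mathbb E\cosh(\alpha,\eta^\varphi)$. The term containing no derivative of $u$ is $\mathbb E\cosh^{(j)}(\alpha,\eta^\varphi)\prod_i(\alpha,h_i)$. By (7), every other term carries a factor $\varepsilon\le C\beta^{-2}$. This proves item 3.

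For item 4, (3) shows that $DV_\Lambda(\eta)$ is Cauchy in $\|\cdot\|_{(0)}$ as $\Lambda\uparrow\mathbb Z^d$, uniformly in $\eta$. By the contraction property, so is the solution of (6). Thus $F_t$ and $DV_t$ converge pointwise, and the bounds with $j=5$ give the convergence of their derivatives. The limits do not depend on the sequence of boxes, which implies covariance. ∎

### 4.3 Second order expansion of the covariance

Let $F'=\cosh(\alpha',\eta)$ be the observable associated with $b_x$, and define $F'_t$ and $Q'_t$ accordingly. Lemma 3 holds for $F'$ with $\|\cdot\|_{(x)}$ in place of $\|\cdot\|_{(0)}$.

We have $2W_aW_{b_x}=W_{a+b_x}+W_{a-b_x}$, and $(a,Mb_x)$ is exponentially small. So (4) and item 2 give
$$\langle W_a;W_{b_x}\rangle=e^{-[(a,Ma)+(b,Mb)]/2\beta}\lim_\Lambda\operatorname{Cov}_{\mu_\Lambda}(F,F')+O(e^{-c|x|}).\tag{8}$$

Fix $4\le t<\infty$ and set
$$H=e^{-t\Delta/4},\qquad B=P^\perp e^{-t\Delta/2},\qquad S=B-BHA_\infty HB .$$
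Define the kernel $\tilde Q(c,c')=Q_t[H1_c,H1_{c'}]$, and similarly $\tilde Q'$. By (b), $\|H1_c\|_{(0)}\le CL^{-d+\delta}e^{-|c|/20L}$. Hence
$$|\tilde Q(c,c')|\le CL^{-2d+2\delta}e^{-(|c|+|c'|)/20L},\qquad\sum_{c,c'}|\tilde Q(c,c')|\le CL^{2\delta},\tag{9}$$
and the same bounds hold for $\tilde Q'$ around $x$.

**Proposition 2.** *Uniformly in $\Lambda$,*
$$\operatorname{Cov}_{\mu_\Lambda}(F,F')=T_2+O\big(L^{-3d+6\delta}+e^{-|x|/20L}\big),\qquad T_2=\tfrac12\operatorname{tr}(\tilde QS\tilde Q'S).$$

**Proof:** We have $\Sigma=\Sigma_t+HBH$. Take independent $\zeta\sim\mathcal N(0,\Sigma_t)$ and $\chi\sim\mathcal N(0,B)$. Put $\varphi=H\chi$ and $\eta=\varphi+\zeta$, and weight the joint law by $e^{-V(\eta)}$. Then $\eta$ has law $\mu_\Lambda$, and its conditional law given $\chi$ is $\mu_{t,\varphi}$. By the Cameron–Martin formula,
$$\log\mathbb Ee^{(g,\chi)}=\tfrac12(g,Bg)-V_\infty(HBg)+V_\infty(0).\tag{10}$$

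We draw three consequences from (10). First, $\chi$ is centered with covariance $S$.

Second, by item 1 of Lemma 3, the coordinates of $\chi$ and $\varphi$ are sub-Gaussian with variance at most $CL^{-d}$. By Minkowski's inequality, for every $y$ and every $r\ge p$,
$$\big(\mathbb E\|\varphi\|_{(y)}^r\big)^{1/r}\le C\sqrt r\,\sigma,\qquad\sigma=L^{-d/2+\delta}\le1.\tag{11}$$

Third, by (b) and (c), $\|HB1_c\|_r\le C_rL^{-d+d/r}$ for $1<r<\infty$. Let $p'$ be the exponent conjugate to $p$. The fourth cumulants of the coordinates of $\chi$ are values of $-D^4V_\infty(0)$, so they are bounded by
$$C\sup_c\|HB1_c\|_p^3\ \sup_c\|HB1_c\|_{p'}\le CL^{-3d+2\delta}.\tag{12}$$

Now write
$$\operatorname{Cov}(F,F')=\mathbb E\operatorname{Cov}_{\mu_{t,\varphi}}(F,F')+\operatorname{Cov}\big(F_t(\varphi),F'_t(\varphi)\big).$$
Weighting $\mu_{t,\varphi}$ by $e^{\pm(\alpha,\eta)}$ shifts $\varphi$ by $\pm\Sigma_t\alpha$. Therefore
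$$\operatorname{Cov}_{\mu_{t,\varphi}}(e^{\pm(\alpha,\eta)},F')=\mu_{t,\varphi}(e^{\pm(\alpha,\eta)})\,\big[F'_t(\varphi\pm\Sigma_t\alpha)-F'_t(\varphi)\big].$$
Moreover $\|\Sigma_t\alpha\|_{(x)}\le K\|\alpha\|_{(x)}\le Ce^{-|x|/20L}$. By item 3 and (11), the first term of the covariance is $O(e^{-|x|/20L})$.

For the second term we use that $F_t$ is even:
$$F_t(\varphi)=F_t(0)+\tfrac12Q_t[\varphi,\varphi]+R .$$
By item 3 and (11), the quadratic term has $L^2$ norm $O(\sigma^2)$ and $R$ has $L^2$ norm $O(\sigma^4)$. The same holds for $F'_t$, so
$$\operatorname{Cov}(F_t,F'_t)=\tfrac14\operatorname{Cov}\big((\chi,\tilde Q\chi),(\chi,\tilde Q'\chi)\big)+O(\sigma^6).$$
The pairings in the last covariance give $T_2$. By (9) and (12), the fourth cumulants contribute $O(L^{-3d+6\delta})$, which is also the order of $\sigma^6$. ∎

### 4.4 Asymptotic behavior of the term $T_2$

From now on $A_t$ and $Q_t$ denote the infinite-volume limits, unless stated otherwise. Then $A_t$ is a convolution operator, with a matrix symbol $\hat A_t(\xi)$. Apply item 1 of Lemma 3 with $r=2$ and linear $\psi$. It shows that $\hat A_t$ is analytic and bounded by $C\varepsilon\le1/2$ for $|\operatorname{Im}\xi|<1/(20L)$. By Cauchy's formula, on real $\xi$,
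$$|\partial^\gamma\hat A_t|\le C_\gamma L^{|\gamma|}.\tag{13}$$

A matrix on $\mathbb V$ which commutes with the lattice symmetries is scalar: sign changes force it to be diagonal, and permutations make the diagonal constant. Hence $\hat A_t(0)=\rho_t\,\mathrm{Id}$ with $|\rho_t|\le C\varepsilon$. We denote by $\bar Q_t$ the restriction of $Q_t$ to constant fields, viewed as a symmetric matrix on $\mathbb V$.

**Lemma 4.** *The limits $\bar Q=\lim_{t\to\infty}\bar Q_t$ and $\rho=\lim_{t\to\infty}\rho_t$ exist, and*
$$|\bar Q_t-\bar Q|\le CL^{-d+4\delta},\qquad|\rho_t-\rho|\le CL^{-d+3\delta},\qquad\bar Q=\beta^{-1}\bar a\otimes\bar a+O(\beta^{-2}).$$
*The finite-volume operators $A_\infty$ converge weakly on $\ell^2$ to a convolution operator. For almost every $\xi$ its symbol satisfies*
$$\big|\hat A_\infty-\hat A_t(1+e^{-t\lambda}\hat P^\perp\hat A_t)^{-1}\big|\le CL^{-d+3\delta}.\tag{14}$$

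**Proof:** In finite volume, $e^{-V_t}$ and $F_te^{-V_t}$ solve the heat equation with covariance $\dot\Sigma_t$. Differentiate these equations twice at $\varphi=0$, where odd derivatives vanish. With $\zeta\sim\mathcal N(0,\dot\Sigma_t)$, we get
$$\dot A_t=R_t-A_t\dot\Sigma_tA_t,\qquad R_th=\tfrac12\mathbb E\,D^4V_t(0)[\zeta,\zeta,h],\tag{15}$$
$$\dot Q_t[h,h']=\tfrac12\mathbb E\,D^4F_t(0)[\zeta,\zeta,h,h']-Q_t[\dot\Sigma_tA_th,h']-Q_t[h,\dot\Sigma_tA_th'].\tag{16}$$
By (b), $\mathbb E\|\zeta\|_{(y)}^2\le Ct^{-1}L^{-d+2\delta}$. Lemma 3 then gives
$$\|R_th\|_\infty\le Ct^{-1}L^{-d+3\delta}\|h\|_\infty .\tag{17}$$
By Lemma 3 and dominated convergence, the integrated forms of (15) and (16) also hold in infinite volume.

There, $A_t$ maps constant fields to constant fields, which $\dot\Sigma_t$ annihilates. So for constant arguments the terms containing $\dot\Sigma_tA_t$ vanish, and
$$|\dot\rho_t|\le Ct^{-1}L^{-d+3\delta},\qquad|\partial_t\bar Q_t|\le C\beta^{-2}t^{-1}L^{-d+4\delta}.$$
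Both bounds are integrable in $t$. At $t=1$, item 3 gives $\bar Q_1=\beta^{-1}\bar a\otimes\bar a+O(\beta^{-2})$. The first three claims follow.

For $\xi\ne0$, put $Y_t=e^{-t\lambda}\hat P^\perp$, so that $\dot Y_t=-\hat{\dot\Sigma}_t$. By (15),
$$\partial_t\big[\hat A_t(1+Y_t\hat A_t)^{-1}\big]=(1+\hat A_tY_t)^{-1}\hat R_t(1+Y_t\hat A_t)^{-1}.$$
By (17), $|\hat R_t|\le Ct^{-1}L^{-d+3\delta}$. Also $Y_t\to0$ as $t\to\infty$. So $\hat A_t(\xi)$ has a limit, and this limit satisfies (14).

It remains to exchange the limits in $t$ and $\Lambda$. In finite volume $A_t$ is symmetric and bounded on $\ell^p$, hence bounded on $\ell^{p'}$. By (b) and Young's inequality, $\dot\Sigma_t$ maps $\ell^{p'}$ to $\ell^p$ with norm at most $Ct^{-1}L^{-d+2\delta}$. So (15) and (17) bound every entry of $\dot A_t$ by an integrable function of $t$, independent of $\Lambda$. The entries therefore converge as $t\to\infty$ uniformly in $\Lambda$. Together with the uniform bound on $\ell^2$, this gives the weak convergence. ∎

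By (9) and Lemma 4, we may let $\Lambda\uparrow\mathbb Z^d$ in $T_2$. In the limit, $S$ is a convolution operator.

**Lemma 5.** *For $|y|\ge L$,*
$$S(y)=-\frac{\mathcal K(y)}{1+\rho}+O\big(L|y|^{-d-1}+L^{-2d+3\delta}\big).$$

**Proof:** The symbol of $S$ is $e^{-t\lambda/2}\big(\hat P^\perp-e^{-t\lambda}\hat P^\perp\hat A_\infty\hat P^\perp\big)$. Replace $\hat A_\infty$ by the approximation in (14). This changes the kernel by at most
$$CL^{-d+3\delta}\int e^{-t\lambda}d\xi\le CL^{-2d+3\delta}.$$
The new symbol is $e^{-t\lambda/2}\,\Phi(e^{-t\lambda},\hat A_t)$, where
$$\Phi(v,A)=\hat P^\perp-v\hat P^\perp A(1+v\hat P^\perp A)^{-1}\hat P^\perp .$$
Since $\hat P^\perp$ is a projection, $\Phi(1,\rho_t)=\hat P^\perp/(1+\rho_t)$.

Let $g$ be the difference between the new symbol and the symbol of $B/(1+\rho_t)$. It is a sum of terms containing a factor $e^{-t\lambda}-1$ or $\hat A_t-\rho_t$. We have $|\partial^\gamma\hat P^\perp|\le C_\gamma|\xi|^{-|\gamma|}$, and $e^{-t\lambda/2}$ absorbs any power of $L|\xi|$. So (13) gives
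$$|\partial^\gamma g(\xi)|\le C_\gamma L|\xi|^{1-|\gamma|}.$$
Decompose $g$ dyadically and integrate by parts $d+2$ times. Its kernel is at most
$$CL\sum_{j\ge0}2^{-j(d+1)}\min\big(1,(2^{-j}|y|)^{-d-2}\big)\le CL|y|^{-d-1}.$$

Finally, $B=P^\perp-\int_0^{t/2}\mathrm d^*\mathrm d\,e^{-s\Delta}ds$. By (b) and (c), $B(y)=-\mathcal K(y)+O(L|y|^{-d-1})$ for $|y|\ge L$. Lemma 4 allows us to replace $\rho_t$ by $\rho$. ∎

We can now state our main result.

**Theorem 2.** *Let $k\ge0$, $d\ge k+3$ and $\beta\ge\beta_0(d)$. To each finitely supported integer field $a$ there corresponds a symmetric matrix*
$$\mathsf Q_a=\beta^{-1}\,\bar a\otimes\bar a+O_a(\beta^{-2})$$
*on $\mathbb V$, such that for all $a,b$, as $x\to\infty$,*
$$\langle W_a;W_{b_x}\rangle=\tfrac12\operatorname{tr}\big(\mathsf Q_a\,\mathcal K(x)\,\mathsf Q_b\,\mathcal K(x)\big)+O\big(|x|^{-2d-1/5}\big).$$
*The map $a\mapsto\mathsf Q_a$ is even, translation invariant, and covariant under lattice symmetries.*

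**Proof:** Take $L=|x|^{3/4}$. In $T_2$, the kernel $S$ is evaluated at points $\pm x+w$, where $w$ is the difference of the displacements of two cells from $0$ and from $x$. By (9), the terms with $|w|>|x|/2$ are smaller than any power of $|x|$. For the other terms, Lemma 5 gives
$$S(\pm x+w)=-\frac{\mathcal K(x)}{1+\rho}+O\big((L+|w|)|x|^{-d-1}+L^{-2d+3\delta}\big).$$

The operator $H$ preserves constant fields. So the sums of $\tilde Q$ and $\tilde Q'$ over base points are $\bar Q_t$ and $\bar Q'_t$. By (9),
$$T_2=\frac{\operatorname{tr}\big(\bar Q_t\mathcal K(x)\bar Q'_t\mathcal K(x)\big)}{2(1+\rho)^2}+O\Big(L^{4\delta}|x|^{-d}\big(L|x|^{-d-1}+L^{-2d+3\delta}\big)\Big).$$
With $\delta=1/60$, this error is $O(|x|^{-2d-1/5})$.

Replacing $\bar Q_t,\bar Q'_t$ by their limits costs $O(L^{-d+4\delta}|x|^{-2d})$. The error in Proposition 2 is $O(|x|^{-2d-d/4+9\delta/2})$. Both are smaller than $|x|^{-2d-1/5}$. The result now follows from (8), with
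$$\mathsf Q_a=e^{-(a,Ma)/2\beta}\,\bar Q/(1+\rho).$$
The expansion in $\beta$ follows from Lemma 4, and the symmetries from item 4 of Lemma 3. ∎

## 5. Applications

### 5.1 The energy density

**Theorem 3.** *Let $k\ge0$ and $d\ge k+3$. For $\beta\ge\beta_0(d)$,*
$$\langle\mathcal E_0;\mathcal E_x\rangle=\frac{A(\beta)}{|x|^{2d}}+O\big(|x|^{-2d-1/5}\big),\qquad A(\beta)=\frac{d(d-k-1)}{2s_d^2}\binom{d-1}{k}\,\nu(\beta)^2,$$
*where $\nu(\beta)=\beta^{-1}+O(\beta^{-2})$ is positive.*

**Proof:** Sum $\mathsf Q_a$ over the indicators $a$ of the $(k+1)$-cells based at $0$. A lattice symmetry permutes these indicators, up to signs and translations. The sum therefore commutes with the lattice symmetries and equals $\nu\,\mathrm{Id}$. By Theorem 2, $\nu=\beta^{-1}+O(\beta^{-2})$, which is positive after increasing $\beta_0(d)$. The leading term of the correlation is $\frac12\nu^2\operatorname{tr}\mathcal K(x)^2$.

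By (2), the matrix $s_d|x|^d\mathcal K(x)$ has the eigenvalue $k+1-d$ with multiplicity $\binom{d-1}{k}$, and the eigenvalue $k+1$ with multiplicity $\binom{d-1}{k+1}$. The sum of their squares is $d(d-k-1)\binom{d-1}{k}$. ∎

For the three-dimensional spin model this reads
$$\langle\mathcal E_0;\mathcal E_x\rangle\sim\frac{3\nu^2}{16\pi^2|x|^{6}} .$$

### 5.2 Wilson loops

Take $k=1$ and $d=4$. If $a$ is a surface bounded by a loop, then $W_a$ is the Wilson loop variable and $\bar a$ is the area bivector of the loop. Theorem 2 gives
$$\langle W_a;W_{b_x}\rangle=\frac{\big(\bar a\cdot\mathcal K(x)\bar b\big)^2}{2\beta^2}+O\big(\beta^{-3}|x|^{-8}\big)+O\big(|x|^{-8-1/5}\big).$$
For the action density, Theorem 3 gives
$$\langle\mathcal E_0;\mathcal E_x\rangle\sim\frac{3\nu^2}{\pi^4|x|^8}.$$
This is the law predicted by two-photon exchange between neutral objects [8], [9].

**Remark.** The leading term in Theorem 3 is rotation invariant, although the model is not. The lattice and the vortices enter it only through the number $\nu(\beta)$. Its form is that of the covariance of the Wick square of the free field strength, which is the continuum limit of the lattice field for $k=1$, $d=4$ [11].
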